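\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Prob}{\operatorname{Prob}}

\title[A short proof of standard spectral dimension]{A Short Proof of Standard Spectral Dimension for Random Conductances with a Polynomial Lower Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the continuous-time random walk on $\Z^d$, $d\ge2$, among i.i.d.\ conductances in $(0,1]$ whose law has a polynomial tail with exponent $\gamma$ at $0$. Boukhadra proved that for $\gamma>d/2$ the quenched return probability is $t^{-d/2+o(1)}$. We give a short proof whose only inputs are the isoperimetric inequality of $\Z^d$ and the law of large numbers. The squared $L^2$ norm of the heat kernel, weighted by $e^{|x|/\sqrt t}$, obeys a linear differential inequality. The upper and the lower bound both come from it, with no $o(1)$ in the exponent. The discrete-time statement follows.

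\medskip
\noindent\textbf{keywords}: Random conductances, Return probability, Spectral dimension, Nash inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the return probability of a reversible random walk on $\Z^d$, $d\ge2$, whose conductances are bounded above but may be arbitrarily small. Boukhadra \cite{B2} showed that the walk has spectral dimension $d$ when the lower tail of the conductances has exponent $\gamma>d/2$. Our purpose is to prove this theorem by a short and self-contained argument.

\subsection{Describing the model}
Write $x\sim y$ for nearest neighbors in $\Z^d$, and $\B^d$ for the set of unordered edges. The conductances $(\omega_b)_{b\in\B^d}$ are i.i.d.\ under a law $\Q$, with expectation $\EE$, and
\begin{equation}\label{tail}
0<\omega_b\le1,\qquad \Q(\omega_b\le a)\sim a^\gamma\quad\text{as }a\downarrow0 .
\end{equation}
Given $\omega$, set
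\[
\pi(x)=\sum_{y\sim x}\omega_{xy}\le 2d,\qquad
P_\omega f(x)=\frac1{\pi(x)}\sum_{y\sim x}\omega_{xy}f(y).
\]
Let $X$ be the Markov process with generator $f\mapsto P_\omega f-f$, and $P^\omega_x$ its law when started at $x$. It makes a step of the chain $P_\omega$ at each ring of an independent rate one Poisson process $(J_t)_{t\ge0}$. The measure $\pi$ is reversible, so the heat kernel
\[
h_t(x,y)=P^\omega_x(X_t=y)/\pi(y)
\]
is symmetric. The spectral dimension is the limit of $-2\log h_t(0,0)/\log t$.

For conductances bounded away from zero, $h_t(0,0)$ has order $t^{-d/2}$ \cite{De}. Small conductances create traps. These can slow down the annealed decay \cite{FM} and, for $d\ge5$, the quenched decay as well \cite{BBHK,B1}. The proof in \cite{B2} that the quenched exponent is standard for $\gamma>d/2$ observes the walk on a percolation cluster of strong edges. It takes from \cite{Ma} a heat kernel bound for this time-changed walk, a bound on the holes of the cluster, and the invariance principle. It then controls the time change with a Feynman--Kac semigroup and the Carne--Varopoulos inequality.

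Several later works contain the theorem or its upper half. Boukhadra, Kumagai and Mathieu \cite{BKM} obtain a local limit theorem for $\gamma>d/(8d-4)$, again through percolation estimates. Andres, Deuschel and Slowik \cite{ADS16} use Moser iteration and a parabolic Harnack inequality. For bounded ergodic conductances they require $\EE[\omega_b^{-q}]<\infty$ for some $q>d/2$, and in the i.i.d.\ case for some $q>1/4$.

The shortest earlier approach that we know, and the closest to ours, is the anchored Nash inequality of Mourrat and Otto \cite{MO}. It gives the upper bound for the variable speed walk when $q>d/2$. Andres, Chen, Slowik and Yin \cite{ACSY} extend it to a class that includes $X$ when $d\ge3$. In \cite{MO} one applies Poincar\'e--Sobolev inequalities on a covering by small boxes and optimizes over two radii to interpolate between three norms. Two coupled nonlinear differential inequalities are then closed by a bootstrap.

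\subsection{Main results}
The limit \eqref{loglim} below is Theorem~1.1 of \cite{B2}.

\begin{theorem}\label{th}
Let $d\ge2$ and assume \eqref{tail} with $\gamma>d/2$. There are non-random constants $0<c\le C<\infty$ such that, $\Q$-a.s., for all large $t$,
\begin{equation}\label{sharp}
c\,t^{-d/2}\le h_t(0,0)\le C\,t^{-d/2}.
\end{equation}
In particular,
\begin{equation}\label{loglim}
\lim_{t\to\infty}\frac{\log P^\omega_0(X_t=0)}{\log t}=-\frac d2,\qquad \Q\text{-a.s.}
\end{equation}
\end{theorem}

The proof follows the single quantity
\[
I(t)=\sum_x e^{2|x|/\sqrt t}\,h_t(0,x)^2\,\pi(x).
\]
The weight decreases in time, and differentiating it produces a killing term. Outside a box of radius a constant times $\sqrt t$, this term alone makes $I$ decay fast enough, whatever the conductances are. Inside that one box we use a Nash inequality at one scale. The result is
\[
tI'(t)\le -d\,I(t)+C_1t^{-d/2}.
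\]
Integrating gives the upper bound, and H\"older's inequality then gives the lower bound. No percolation, exit time estimate, covering, iteration or invariance principle is needed.

The individual devices are classical. Passing from the Sobolev inequality to a weighted one by H\"older's inequality is done in \cite{ADS15}, and with our exponents in \cite{MO}. The truncation in Lemma~\ref{nash} is Grigor'yan's \cite{G94}, and the use of an $L^1$--$L^2$ inequality goes back to Nash \cite{Na}. Exponential weights on graphs are due to Davies \cite{Da}. For time-dependent weights see \cite{G97}, and for lower bounds derived from weighted estimates see \cite{CG}. The killing term is the confinement familiar from self-similar variables \cite{EK}. Our contribution is to combine these into one closed linear inequality.

\begin{corollary}\label{cor}
Under the same assumptions, $\Q$-a.s., $n^{d/2}P_\omega^{2n}(0,0)$ is bounded away from $0$ and $\infty$. In particular,
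\[
\lim_{n\to\infty}\frac{\log P^{2n}_\omega(0,0)}{\log n}=-\frac d2,\qquad \Q\text{-a.s.}
\]
\end{corollary}

\begin{remark}
The law $\Q$ enters only through \eqref{lln} below. That estimate also holds for stationary ergodic conductances in $(0,1]$ with $\EE[\omega_b^{-d/2}]<\infty$ for all $b$, because the averages of an integrable ergodic field over $[-N,N]^d$ converge a.s.\ to its mean \cite[Chapter~6]{Kr}. The theorem and the corollary therefore hold for such laws. This includes the borderline moment $q=d/2$, which the ergodic results of \cite{ADS16,MO,ACSY} exclude. We do not recover the smaller values of $\gamma$ that \cite{ADS16,BKM} reach in the i.i.d.\ case.
\end{remark}

\section{A local Nash inequality}

Let $|x|$ be the sup norm and $B_N=\{x\in\Z^d:|x|\le N\}$, for real $N$. For $A\subset\Z^d$, let $\B(A)$ be the set of edges with at least one endpoint in $A$, and $\partial A$ the set of those with exactly one. The norms $\|\cdot\|_p$ and the scalar product $\langle\cdot,\cdot\rangle$ always refer to the measure $\pi$. For $b=\{x,y\}$ put $|\nabla f(b)|=|f(x)-f(y)|$. The Dirichlet form is
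\[
\E(f)=\sum_{b\in\B^d}\omega_b|\nabla f(b)|^2=\|f\|_2^2-\langle f,P_\omega f\rangle .
\]

We use the isoperimetric inequality of the lattice, a consequence of the Loomis--Whitney inequality \cite{LW}: every finite $A\subset\Z^d$ has $\#\partial A\ge 2d\,(\#A)^{1-1/d}$. If $F\ge0$ has finite support, then writing $F=\int_0^\infty\mathbf 1_{\{F>s\}}\,ds$ and applying Minkowski's inequality gives its usual functional form,
\begin{equation}\label{sob}
\Big(\sum_xF(x)^{\frac d{d-1}}\Big)^{1-\frac1d}
\le\frac1{2d}\int_0^\infty\#\partial\{F>s\}\,ds
=\frac1{2d}\sum_b|\nabla F(b)| .
\end{equation}

\begin{lemma}\label{fk}
Let $f\ge0$ have finite support $A$, and put $W=\sum_{b\in\B(A)}\omega_b^{-d/2}$. Then $\|f\|_2^2\le4W^{2/d}\,\E(f)$.
\end{lemma}

\begin{proof}
Let $S=\sum_xf(x)^2$, and let $m_b$ be the larger of the two values of $f$ on $b$, so that $\sum_bm_b^2\le2dS$. For $F=f^{2-2/d}$ and $b\in\B(A)$, the mean value theorem gives $|\nabla F(b)|\le2m_b^{1-2/d}|\nabla f(b)|$. By \eqref{sob} and H\"older's inequality with exponents $2$, $\frac{2d}{d-2}$ and $d$ (the middle factor is absent if $d=2$),
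\[
S^{1-\frac1d}
\le\frac1d\sum_{b\in\B(A)}\omega_b^{1/2}|\nabla f(b)|\cdot m_b^{1-\frac2d}\cdot\omega_b^{-1/2}
\le\frac1d\,\E(f)^{\frac12}\,(2dS)^{\frac12-\frac1d}\,W^{\frac1d}.
\]
Hence $S\le\frac2dW^{2/d}\E(f)$. Finally, $\|f\|_2^2\le2dS$.
\end{proof}

\begin{lemma}\label{nash}
Assume \eqref{tail} with $\gamma>d/2$, and let $\varepsilon>0$. There is a non-random $C_\varepsilon$ such that, $\Q$-a.s., for all large $N$, every $g\ge0$ vanishing outside $B_N$ satisfies
\[
\|g\|_2^2\le\varepsilon N^2\E(g)+C_\varepsilon N^{-d}\|g\|_1^2 .
\]
\end{lemma}

\begin{proof}
Define $\delta$ by $4(2\delta)^{2/d}=\varepsilon$. Since $\gamma>d/2$, we have $\EE[\omega_b^{-d/2}]<\infty$, so we can fix $a>0$ with $d2^d\,\EE[\omega_b^{-d/2};\omega_b<a]<\delta$. The sets $\B(B_N)$ increase with $N$, and $\#\B(B_N)\sim d2^dN^d$. By the strong law of large numbers, $\Q$-a.s., for all large $N$,
\begin{equation}\label{lln}
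\sum_{b\in\B(B_N),\ \omega_b<a}\omega_b^{-d/2}\le\delta N^d .
\end{equation}

Take such an $N$ and $g\not\equiv0$. Put
\[
s=\delta^{-1}a^{-1-d/2}N^{-d}\|g\|_1,\qquad f=(g-s)_+,\qquad A=\{g>s\}\subset B_N .
\]
An edge with $\omega_b\ge a$ has $\omega_b^{-d/2}\le a^{-1-d/2}\omega_b$. So, by Markov's inequality,
\[
\sum_{b\in\B(A),\ \omega_b\ge a}\omega_b^{-d/2}\le a^{-1-d/2}\pi(A)\le a^{-1-d/2}\,\frac{\|g\|_1}s=\delta N^d .
\]
Together with \eqref{lln}, this gives $W\le2\delta N^d$ in Lemma~\ref{fk}. Thus $\|f\|_2^2\le\varepsilon N^2\E(f)\le\varepsilon N^2\E(g)$. Summing the pointwise inequality $g^2\le f^2+2sg$ against $\pi$ proves the lemma, with $C_\varepsilon=2\delta^{-1}a^{-1-d/2}$.
\end{proof}

\section{Proof of Theorem \ref{th} and Corollary \ref{cor}}

\subsection{Preliminaries}
For $t\ge1$ define
\[
u(x)=h_t(0,x),\qquad \psi(x)=|x|/\sqrt t,\qquad v=e^{\psi}u,\qquad I(t)=\|v\|_2^2,
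\]
leaving the dependence of $u,\psi,v$ on $t$ implicit. By the symmetry of $h_t$ and the semigroup property,
\begin{equation}\label{basic}
\partial_tu=P_\omega u-u,\qquad\|u\|_1=1,\qquad\|u\|_2^2=h_{2t}(0,0).
\end{equation}
Also $\pi(0)u(x)=P_x^\omega(X_t=0)\le\Prob(J_t\ge|x|)\le t^{|x|}/|x|!$. So all the sums below converge locally uniformly in $t$, and $I$ may be differentiated term by term.

\begin{lemma}\label{der}
In every environment, for $t\ge1$,
\[
tI'(t)\le-2t\,\E(v)+\langle(2-\psi)v,v\rangle .
\]
\end{lemma}

\begin{proof}
Since $\partial_t\psi=-\psi/(2t)$, we have
\[
I'=2\langle v,e^\psi P_\omega u\rangle-2I-t^{-1}\langle\psi v,v\rangle .
\]
For $x\sim y$ we have $|\psi(x)-\psi(y)|\le t^{-1/2}\le1$, and $\cosh z\le1+z^2$ for $|z|\le1$. Symmetrizing in $x$ and $y$ and using $v\ge0$,
\begin{align*}
\langle v,e^\psi P_\omega u\rangle
&=\sum_x\sum_{y\sim x}\omega_{xy}\cosh\big(\psi(x)-\psi(y)\big)\,v(x)v(y)\\
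&\le(1+t^{-1})\langle v,P_\omega v\rangle
=(1+t^{-1})\big(I-\E(v)\big)\le I-\E(v)+t^{-1}I .
\end{align*}
Insert this in the formula for $I'$.
\end{proof}

\subsection{Proof of the upper bound}
By \eqref{basic}, $h_{2t}(0,0)\le I(t)$. The upper bound in \eqref{sharp} is therefore contained in the next statement.

\begin{proposition}\label{main}
Assume \eqref{tail} with $\gamma>d/2$. There is a non-random $C_1$ such that, $\Q$-a.s., $I(t)\le2C_1t^{-d/2}$ for all large $t$.
\end{proposition}

\begin{proof}
Put $K=d+4$, $\eta=(K-\psi)_+$ and $g=\eta v$. Since $K-\psi\le\eta\le\eta^2+1$, we have $2-\psi\le\eta^2-(d+1)$. Lemma~\ref{der} gives
\begin{equation}\label{step}
tI'\le-2t\,\E(v)-(d+1)I+\|g\|_2^2 .
\end{equation}

The function $g$ vanishes outside $B_N$ with $N=K\sqrt t$. Moreover $g\le Ke^Ku$, so $\|g\|_1\le Ke^K$. For $x\sim y$,
\[
|g(x)-g(y)|\le K|v(x)-v(y)|+t^{-1/2}v(y),
\]
and therefore $\E(g)\le2K^2\E(v)+2t^{-1}I$. Now apply Lemma~\ref{nash} with $\varepsilon=K^{-4}$, and set $C_1=C_\varepsilon K^{2-d}e^{2K}$. Almost surely there is $T=T(\omega)\ge1$ such that, for $t\ge T$,
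\[
\|g\|_2^2\le K^{-2}t\,\E(g)+C_1t^{-d/2}\le2t\,\E(v)+I+C_1t^{-d/2}.
\]
Substituting in \eqref{step}, the Dirichlet forms cancel and we obtain
\[
tI'\le-d\,I+C_1t^{-d/2},\qquad\text{that is,}\qquad (t^dI)'\le C_1t^{d/2-1}.
\]
Integrating from $T$ and using $d\ge2$, we get $t^dI(t)\le T^dI(T)+C_1t^{d/2}$. The claim follows.
\end{proof}

\subsection{Proof of the lower bound}
Write $u=u^{1/2}v^{1/2}e^{-\psi/2}$. H\"older's inequality with exponents $4,4,2$ gives
\[
1=\|u\|_1^4\le\|u\|_2^2\,\|v\|_2^2\,\|e^{-\psi}\|_1^2=h_{2t}(0,0)\,I(t)\,\|e^{-\psi}\|_1^2 .
\]
For $t\ge1$ we have $\|e^{-\psi}\|_1\le2d\sum_xe^{-|x|/\sqrt t}\le C_2t^{d/2}$, with $C_2$ depending only on $d$. By Proposition~\ref{main}, $\Q$-a.s., for all large $t$,
\[
h_{2t}(0,0)\ge(2C_1C_2^2)^{-1}\,t^{-d/2}.
\]
This completes the proof of \eqref{sharp}. Since $P^\omega_0(X_t=0)=\pi(0)h_t(0,0)$ and $\pi(0)>0$, the limit \eqref{loglim} follows, and Theorem~\ref{th} is proved.\qed

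\subsection{Proof of the discrete-time case}
Let $r_n=P^{2n}_\omega(0,0)=\|P_\omega^n\mathbf 1_{\{0\}}\|_2^2/\pi(0)$. This sequence is non-increasing, because $P_\omega$ is a contraction of $L^2(\pi)$. The chain cannot return in an odd number of steps, so
\[
P_0^\omega(X_t=0)=\sum_{k\ge0}\Prob(J_t=2k)\,r_k .
\]
Consequently,
\begin{align*}
P_0^\omega(X_n=0)&\ge r_n\,\Prob(J_n\text{ is even},\ J_n\le2n),\\
P_0^\omega(X_{4n}=0)&\le r_n+\Prob(J_{4n}\le2n).
\end{align*}
The Poisson probability in the first line tends to $1/2$. The one in the second line is at most $4^ne^{-2n}$, by Markov's inequality applied to $2^{-J_{4n}}$, and so it decays exponentially. Corollary~\ref{cor} now follows from \eqref{sharp}.\qed

\end{document}
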